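\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}

\title{A Short Proof of the Dilts--Maxwell Theorem\\
on Prescribed Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dilts and Maxwell showed that a decaying non-positive function on an
asymptotically Euclidean manifold is the scalar curvature of a conformally
related metric exactly when its zero set is Yamabe positive. We give a short
proof under the original regularity and decay hypotheses. A single test function
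leads to an a priori bound for the conformal factor, and Schaefer's fixed point
theorem then gives a solution. The only elliptic theory quoted in this proof is
the invertibility of the Laplacian on weighted Sobolev spaces. We also adapt the
argument to compact manifolds.
\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold with $n\ge3$ and scalar curvature $R$, and
set $N=\frac{2n}{n-2}$ and $a=\frac{4(n-1)}{n-2}$. A function $R'$ is the scalar
curvature of the conformal metric $\phi^{N-2}g$ precisely when the positive
function $\phi$ satisfies
\begin{equation}\label{eq:main}
-a\Delta\phi+R\phi=R'\phi^{N-1}.
\end{equation}
If $R'\le0$, the nonlinear term holds $\phi$ down wherever $R'<0$, so one expects
solvability to be decided on the set $\{R'=0\}$. For compact manifolds, criteria
of this kind go back to Ouyang \cite{Ouyang} and Rauzy \cite{Rauzy}. For
asymptotically Euclidean (AE) manifolds, the case $R'\equiv0$ was settled by
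Maxwell \cite{Maxwell}, who corrected the criterion of \cite{CB}. Dilts and
Maxwell \cite{DM} then proved that a general $R'\le0$ is attained if and only if
$\{R'=0\}$ has positive Yamabe invariant. Their result, Theorem~\ref{thm:AE}
below, is the subject of this article.

The proof in \cite{DM} begins with a theory of weighted eigenvalues of measurable
sets. This theory, an exterior Dirichlet problem, and the method of sub- and
supersolutions reduce the problem to bounded $R'$ and compactly supported $R$ and
$R'$. One then minimizes subcritical functionals and reaches the critical
exponent through an improved integrability estimate and two bootstraps, with
positivity supplied by the weak Harnack inequality. Sicca and Tsogtgerel
\cite{ST} adapted these techniques to AE manifolds with boundary. Gicquaud
treated asymptotically hyperbolic manifolds in \cite{GicquaudAH}, and in
\cite{Gicquaud} he shortened the proof for compact manifolds by minimizing the
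critical functional directly. That proof still needs regularity theory for the
minimizer, the Harnack inequality, and a further limit to allow unbounded $R'$.
For related equations on compact manifolds and on domains, supersolutions adapted
to rough zero sets are constructed in \cite[Section 3]{Gicquaud} and \cite{DLG}.
The AE setting has an added difficulty: the curvatures may decay so slowly that
$\phi-1$ has infinite energy.

We work instead with bounded functions, for which neither slow decay nor the
critical exponent is an obstacle. Let $h$ be the decaying solution of
$-a\Delta h=|R|+|R'|$, and multiply both curvatures in \eqref{eq:main} by a
parameter $t\in(0,1]$. Existence follows from Schaefer's theorem and three
observations.
\begin{itemize}
\item The function $(\phi-2-3th)_+$ has compact support. Testing the equation
against it bounds its energy when $\{R'=0\}$ is Yamabe positive.
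\item Hence $\phi$ is large only on a set of small volume, and the weak maximum
principle bounds $\sup\phi$.
\item The explicit barrier $e^{-h}$ keeps $\phi$ positive.
\end{itemize}
The AE proof uses no eigenvalues, preliminary conformal changes, approximations
of the data or the exponent, bootstraps, or Harnack inequality, and it relies on
no result of \cite{DM}.

Several ingredients are borrowed. The rescaling argument of
Lemma~\ref{lem:energy} is a version of Gicquaud's coercivity argument
\cite[Section 4]{Gicquaud}, which descends from \cite{Rauzy} and \cite{DM}.
Scaling the curvature by a parameter is the deformation used for the linear
problem in \cite{Maxwell}. Lower bounds of the form $e^{-h}$ are familiar in
potential theory \cite{GH,GV}, and our proof of necessity is the usual conformal
invariance computation, as in \cite{DM,GicquaudAH}. What appears to be new is the
a priori bound of Proposition~\ref{prop:apriori} and its use to solve
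\eqref{eq:main} in one step.

\section{Asymptotically Euclidean Manifolds}\label{sec:AE}

Let $M$ be a connected $n$-manifold without boundary which, outside a compact
set, consists of finitely many ends (at least one), each identified with the
exterior of a ball in $\R^n$. Fix a smooth metric $\hat g$ and a smooth function
$\rho\ge1$ that equal the Euclidean metric and $|x|$ far out on each end. The
space $W^{k,p}_\delta$, written $L^p_\delta$ when $k=0$, is defined by the norm
\[
\|u\|_{W^{k,p}_\delta}=\sum_{j=0}^k
\bigl\|\rho^{-\delta-\frac np+j}\,|\nabla^ju|\bigr\|_{p},
\]
computed with $\hat g$. Throughout,
\[
n/2<p<\infty\qquad\text{and}\qquad 2-n<\tau<0.
\]
A Riemannian manifold $(M,g)$ is a \emph{$W^{2,p}_\tau$ AE manifold} if
$g-\hat g\in W^{2,p}_\tau$. In this case $g$ is continuous and uniformly
comparable to $\hat g$, and $R\in L^p_{\tau-2}$. From now on, integrals and
derivatives refer to $g$. We write $u_+=\max(u,0)$ and $N'=N/(N-1)$.

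Since $\tau<0$, H\"older's inequality gives $L^p_{\tau-2}\subset L^{n/2}$. Since
$p>n/2>N'$, every $z\in W^{2,p}_\loc$ is continuous, has
$|\nabla z|^2\in L^p_\loc$, and satisfies
$\int w\Delta z=-\int\langle\nabla w,\nabla z\rangle$ for all compactly supported
$w\in W^{1,2}$.

We quote two standard facts from \cite[Theorem 1.2, Proposition 2.2]{Bartnik};
see also \cite[Lemma 2.1, Proposition 3.1]{Maxwell}. The first is the embedding
$|u|\le C\rho^\tau\|u\|_{W^{2,p}_\tau}$. The second is that
$-a\Delta:W^{2,p}_\tau\to L^p_{\tau-2}$ is an isomorphism, whose inverse we
denote by $G$. Let $X$ be the space of continuous functions tending to zero at
infinity, with the supremum norm. The embedding of $W^{2,p}$ in $C^0$ is compact
on bounded regions, so these facts imply that
\begin{equation}\label{eq:G}
G:L^p_{\tau-2}\to X\quad\text{is a compact linear map.}
\end{equation}

We use the weak maximum principle in the following form (compare
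\cite[Lemma 3.2]{Maxwell}).

\begin{lem}\label{lem:max}
If $z\in W^{2,p}_\loc\cap X$ and $\Delta z\ge0$ a.e.\ on $\{z>0\}$, then $z\le0$.
In particular, $Gf\ge0$ whenever $f\ge0$.
\end{lem}
\begin{proof}
For $\epsilon>0$, the function $w=(z-\epsilon)_+$ has compact support, and
$\int|\nabla w|^2=-\int w\Delta z\le0$. Hence $w=0$.
\end{proof}

If $\phi\in W^{2,p}_\loc$ is positive and $u\in C^\infty_c$, integrating
$\Delta\phi$ against $u^2/\phi$ gives the classical identity
\begin{equation}\label{eq:jacobi}
\int|\nabla u|^2+\frac{\Delta\phi}{\phi}\,u^2=\int\phi^2\,|\nabla(u/\phi)|^2.
\end{equation}

The energy space is $W^{1,2}_{\delta^*}$ with $\delta^*=(2-n)/2$. Its norm is
equivalent to $\|u/\rho\|_2+\|\nabla u\|_2$, and $C^\infty_c$ is dense in it. For
completeness we prove the usual Sobolev and Hardy inequalities.

\begin{lem}\label{lem:sobolev}
There is a constant $C$ such that $\|u\|_N+\|u/\rho\|_2\le C\|\nabla u\|_2$ for
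all $u\in W^{1,2}_{\delta^*}$.
\end{lem}
\begin{proof}
We may take $u\in C^\infty_c$. Choose a finite partition of unity $\{\chi_i\}$
subordinate to the ends and to coordinate balls. The gradients $\nabla\chi_i$
vanish outside a compact set $K$, so the Euclidean Sobolev and Hardy inequalities
for the functions $\chi_iu$ bound the left-hand side by
$C(\|\nabla u\|_2+\|u\|_{L^2(K)})$. To control the last term, apply
\eqref{eq:jacobi} with the bounded function $\phi=1+G\one_K\ge1$, which gives
$\int_Ku^2/\phi\le a\int|\nabla u|^2$.
\end{proof}

\section{The Yamabe Invariant of a Measurable Set}

Because $R\in L^{n/2}$ and $\frac2n+\frac2N=1$, the quadratic form
\[
E(u)=\int a|\nabla u|^2+Ru^2
\]
is continuous on $W^{1,2}_{\delta^*}$.

\begin{defn}[\cite{DM}]
For a measurable set $V\subseteq M$, let $A(V)$ consist of the nonzero
$u\in W^{1,2}_{\delta^*}$ that vanish a.e.\ outside $V$. The \emph{Yamabe
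invariant} of $V$ is
\[
y(V)=\inf_{u\in A(V)}\frac{E(u)}{\|u\|_N^2},
\]
with $\inf\emptyset=\infty$, and $V$ is \emph{Yamabe positive} if $y(V)>0$. On a
compact manifold one uses $W^{1,2}$ in place of $W^{1,2}_{\delta^*}$.
\end{defn}

Yamabe positivity enters the existence proof only through the next lemma.

\begin{lem}\label{lem:energy}
Suppose $\{R'=0\}$ is Yamabe positive, and let $b\in L^{N'}$. Then the functions
$w\in W^{1,2}_{\delta^*}$ that satisfy
\begin{equation}\label{eq:energy}
E(w)+\int|R'|\,|w|^N\le\int bw
\end{equation}
form a bounded subset of $L^N$.
\end{lem}
\begin{proof}
If not, Lemma~\ref{lem:sobolev} gives such functions $w_j$ with
$\ell_j=\|\nabla w_j\|_2\to\infty$. By the same lemma, $v_j=w_j/\ell_j$ is
bounded in $W^{1,2}_{\delta^*}$ and in $L^N$. Dividing \eqref{eq:energy} by
$\ell_j^2$, we get
\begin{equation}\label{eq:rescaled}
a+\int Rv_j^2+\ell_j^{N-2}\int|R'|\,|v_j|^N\le\frac1{\ell_j}\int bv_j
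\longrightarrow0.
\end{equation}
By Rellich's theorem we may pass to a subsequence converging weakly and a.e.\ to
some $v\in W^{1,2}_{\delta^*}$ with $\|\nabla v\|_2\le1$. The squares $v_j^2$ are
bounded in $L^{N/2}$ and converge a.e., so they converge weakly in $L^{N/2}$ to
$v^2$. Thus $\int Rv_j^2\to\int Rv^2$.

Now \eqref{eq:rescaled} has two consequences. First, $\int Rv^2\le-a$, so
$v\not\equiv0$ and $E(v)\le0$. Second, $\int|R'|\,|v_j|^N\to0$, so $R'v=0$ a.e.\
by Fatou's lemma. Hence $v\in A(\{R'=0\})$ and $y(\{R'=0\})\le0$, contrary to
hypothesis.
\end{proof}

\section{Prescribed Non-Positive Scalar Curvature}

We can now state and prove the main theorem, \cite[Theorem 4.1]{DM}.

\begin{thm}\label{thm:AE}
Suppose $p>n/2$ and $\tau\in(2-n,0)$. For a $W^{2,p}_\tau$ AE manifold $(M^n,g)$
and a non-positive $R'\in L^p_{\tau-2}$, the following conditions are equivalent.
\begin{enumerate}
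\item $R'$ is the scalar curvature of $\phi^{N-2}g$ for some $\phi>0$ with
$\phi-1\in W^{2,p}_\tau$.
\item The set $\{R'=0\}$ is Yamabe positive.
\end{enumerate}
\end{thm}

Its compact counterpart, \cite[Theorem 4.2]{DM}, is treated at the end of the
section.

\begin{thm}\label{thm:compact}
Suppose $(M^n,g)$ is a closed connected manifold with $g\in W^{2,p}$, $p>n/2$,
and $y(M)<0$. For non-positive $R'\in L^p$, equation \eqref{eq:main} has a
positive solution in $W^{2,p}$ if and only if $\{R'=0\}$ is Yamabe positive.
\end{thm}

Solutions will come from Schaefer's theorem \cite[Theorem 11.3]{GT}: \emph{a
continuous map $T$ of a Banach space to itself that takes bounded sets to
precompact sets has a fixed point, provided the solutions of $u=tT(u)$,
$0<t\le1$, form a bounded set.}

In the setting of Theorem~\ref{thm:AE}, put
\[
S=|R|+|R'|\qquad\text{and}\qquad h=GS,
\]
so that $h\in X$ and $h\ge0$.

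\begin{prop}[A priori bound]\label{prop:apriori}
Suppose $\{R'=0\}$ is Yamabe positive. Then the positive solutions of
\begin{equation}\label{eq:family}
-a\Delta\phi=t\,(R'\phi^{N-1}-R\phi),\qquad
\phi-1\in W^{2,p}_\tau,\qquad 0<t\le1,
\end{equation}
are bounded above by a constant independent of $\phi$ and $t$.
\end{prop}
\begin{proof}
Let $\psi=2+3th$. Since $-\frac at\Delta\psi=3S$,
\begin{equation}\label{eq:difference}
-\frac at\Delta(\phi-\psi)+R(\phi-\psi)+|R'|\phi^{N-1}
=-3S-R\psi\le S(\psi-3)\le b,
\end{equation}
where $b=S(3h-1)_+$. The function $b$ does not depend on $\phi$ or $t$. It has
compact support, so it belongs to $L^{N'}$. The function $w=(\phi-\psi)_+$ also
has compact support, because $\phi-\psi\to-1$ at infinity. Multiply
\eqref{eq:difference} by $w$ and integrate by parts. Since $a/t\ge a$ and
$\phi\ge w$, we obtain \eqref{eq:energy}. By Lemma~\ref{lem:energy},
$\|w\|_N\le C$ with $C$ independent of $\phi$ and $t$.

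Let $k>k_0=2+3\sup h$ and $\Omega=\{\phi>k\}$. On $\Omega$ we have $w\ge k-k_0$,
so $\Vol(\Omega)\le C^N(k-k_0)^{-N}$. By absolute continuity of the integral,
$\|S\one_\Omega\|_{L^p_{\tau-2}}$ is small when $\Vol(\Omega)$ is small. Using
\eqref{eq:G}, we can therefore fix $k$, independent of $\phi$ and $t$, so that
$G(S\one_\Omega)\le\frac12$. With $m=\sup\phi<\infty$ we have
\[
-a\Delta\phi\le S\phi\le kS+mS\one_\Omega,
\]
and Lemma~\ref{lem:max} gives $\phi-1\le kh+m/2$. Hence $m\le2+2k\sup h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AE}]
\textbf{(2 implies 1.)}\quad For $u\in X$ define
\[
T(u)=G\bigl(R'\bar u^{N-1}-R\bar u\bigr),\qquad\text{where}\quad
\bar u=\max(1+u,\,e^{-h}).
\]
The map $u\mapsto R'\bar u^{N-1}-R\bar u$ from $X$ to $L^p_{\tau-2}$ is
continuous and is bounded on bounded sets. By \eqref{eq:G}, $T:X\to X$ is
continuous and takes bounded sets to precompact sets.

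Suppose $u=tT(u)$ with $0<t\le1$. Then $u\in W^{2,p}_\tau$, and we set
$\phi=1+u$. On the set where $\phi<e^{-h}$ we have $\bar u=e^{-h}\le1$, so there
\[
a\Delta\phi\le Se^{-h}\le\bigl(S+a|\nabla h|^2\bigr)e^{-h}=a\Delta e^{-h}.
\]
Lemma~\ref{lem:max}, applied to $e^{-h}-\phi$, shows that $\phi\ge e^{-h}$
everywhere. Thus $\bar u=\phi$, and $\phi$ is a positive solution of
\eqref{eq:family}. Proposition~\ref{prop:apriori} now bounds $u$ in $X$, so $T$
has a fixed point by Schaefer's theorem. By what we have just shown, with $t=1$,
the corresponding $\phi$ is a positive solution of \eqref{eq:main} with
$\phi-1\in W^{2,p}_\tau$.

\textbf{(1 implies 2.)}\quad The solution $\phi$ is continuous, positive, and
tends to $1$ at infinity, so it lies between two positive constants. For
$u\in C^\infty_c$, equations \eqref{eq:main} and \eqref{eq:jacobi} give
\begin{equation}\label{eq:conformal}
E(u)-\int R'\phi^{N-2}u^2=a\int\phi^2\,|\nabla(u/\phi)|^2.
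\end{equation}
Applying Lemma~\ref{lem:sobolev} to $u/\phi$, we find $c>0$, independent of $u$,
such that
\[
E(u)-\int R'\phi^{N-2}u^2\ge c\,\|u\|_N^2.
\]
Since $R'\in L^{n/2}$, this inequality extends by density to
$W^{1,2}_{\delta^*}$. For $u\in A(\{R'=0\})$ the term containing $R'$ vanishes,
and so $y(\{R'=0\})\ge c$.
\end{proof}

It remains to adapt the argument to closed manifolds. Here we quote two standard
linear facts. The operator $1-a\Delta:W^{2,p}\to L^p$ is an isomorphism, and $G$
now denotes its inverse. Also, for $P\in L^p$ the lowest eigenvalue of
$-a\Delta+P$ has a positive eigenfunction in $W^{2,p}$. Such an eigenfunction
will replace $e^{-h}$.

Both of our tools carry over. If $u\in W^{2,p}$ and $(1-a\Delta)u\ge0$ on
$\{u<0\}$, then testing against $\min(u,0)$ shows that $u\ge0$. And
Lemma~\ref{lem:energy} holds with the same proof, on taking
$\ell_j^2=\int|\nabla w_j|^2+w_j^2$ and writing $R-a$ for $R$ from
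\eqref{eq:rescaled} onward.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Suppose $\{R'=0\}$ is Yamabe positive. Since $E(v)<0$ for some smooth $v$, the
lowest eigenvalue of $-a\Delta+R+\epsilon|R'|$ is negative for some $\epsilon>0$.
Let $\phi_0$ be a corresponding positive eigenfunction, scaled so that
$\phi_0^{N-2}\le\epsilon$. Then $b=a\Delta\phi_0-R\phi_0\in L^p$ satisfies
$b\ge|R'|\phi_0^{N-1}$. Define a continuous compact map on $C^0(M)$ by
\[
T(u)=G\bigl(b+(1-R)u_++R'(\phi_0+u_+)^{N-1}\bigr).
\]
Suppose $u=tT(u)$ with $0<t\le1$. The argument of $G$ is non-negative on
$\{u<0\}$, so $u\ge0$. Testing the equation for $t^{-1}(1-a\Delta)u$ against $u$
gives \eqref{eq:energy} with $w=u$, so $\|u\|_N$ is uniformly bounded. As in
Proposition~\ref{prop:apriori}, we can then fix $k$ such that
$G\bigl((1+|R|)\one_{\{u>k\}}\bigr)\le\frac12$ for all such $u$. From
$(1-a\Delta)u\le b+(1+|R|)u$ we get $\sup u\le2\sup G(b+k+k|R|)$. Schaefer's
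theorem provides a fixed point $u\ge0$, and $\phi=\phi_0+u$ solves
\eqref{eq:main}.

Conversely, let $\phi$ be a positive solution. Identity \eqref{eq:conformal}
extends to all $u\in W^{1,2}$ because $\nabla\phi\in L^n$. Since $y(M)<0$, it
shows that $\{R'\ne0\}$ has positive measure. For $u\in A(\{R'=0\})$, the
function $u/\phi$ vanishes on this fixed set, so the Sobolev--Poincar\'e
inequality gives $\|u/\phi\|_N\le C\|\nabla(u/\phi)\|_2$. By
\eqref{eq:conformal}, $E(u)\ge c\|u\|_N^2$ with $c>0$ independent of $u$.
\end{proof}

\end{document}
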